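\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\C{{\mathbb C}}
\def\F{{\mathcal F}}
\def\LL{{\mathcal L}}
\def\SG{{\mathfrak S}}
\def\PST{{\rm PST}}
\def\PSD{{\rm PSD}}
\def\ba{{\bf a}}
\def\<{\langle}
\def\>{\rangle}

\title{Higher order free cumulants, Schr\"oder maps, and operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The expansion of free cumulants over prime Schr\"oder trees, due to
Josuat-Verg\`es, Menous, Novelli and Thibon, is extended to the free cumulants of
all orders and all genera, in any number of variables. Their operadic equation is
deformed by one unary operation, and the solution of the new equation evaluates to
all these cumulants at once. We also obtain a multiplicity-free and
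cancellation-free formula, in which the trees are replaced by one-face maps subject
to one inequality per edge. Both results hold with amalgamation over any finite
dimensional algebra on which the trace is nondegenerate.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Schr\"oder trees and cumulants of higher order}

Josuat-Verg\`es, Menous, Novelli and Thibon write the relation between moments and
free cumulants as an equation $f_c=\kappa\dashv f_c$ in the free operad generated by
corollas. Its solution is, in weight $n$ \cite[Theorem 4.2]{JMNT},
\begin{equation}\label{eq:JMNT}
\kappa_n=\sum_{t\in\PST_n}(-1)^{i(t)-1}S^t .
\end{equation}
Here $\PST_n$ is the set of {\it prime Schr\"oder trees}: plane trees with $n+1$
leaves and no unary node, in which the last child of the root is a leaf. The number
of internal nodes is $i(t)$. Evaluating the trees gives Speicher's cumulants
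\cite{Sp}, scalar or operator-valued. Expansions of the same kind have since been
found for monotone cumulants \cite{AC}, and for the antipode of the double tensor
algebra and free Wick polynomials \cite{CV}. All of them belong to the first order
theory.

The fluctuations of random matrices are governed by free cumulants of higher order
$p$ \cite{CMSS}, and their $1/N$ corrections by cumulants of higher genus $g$
\cite{BCGLS}. For a single variable, functional relations between these cumulants
and the moments are established in \cite{BCGLS}, and studied combinatorially in
\cite{Li}. For several variables there is a M\"obius inversion formula over
partitioned permutations, whose coefficients count monotone factorizations up to
sign \cite{CMSS,MN,BCGLS}. This is the analogue of the classical sum over noncrossing
partitions.

We shall give the analogue of \eqref{eq:JMNT}, for all $g$ and $p$. It has an
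algebraic side and a combinatorial side. On the algebraic side, one new operation $J$
is added to the corollas. The deformed equation is again solved by an alternating sum
of prime trees, which reduces to \eqref{eq:JMNT} for $J=0$ and evaluates to the
cumulants of all orders and genera (Theorems \ref{th:eq} and \ref{th:ev}). On the
combinatorial side, each cumulant is a sum, with signs $(-1)^{i-p}$ and without
cancellation, over diagrams made of one-face maps which we call {\it prime Schr\"oder
maps} (Theorem \ref{th:maps}). In genus $0$ these maps are trees, and for
$(g,p)=(0,1)$ they are exactly the prime Schr\"oder trees. Everything is proved in an
operator-valued setting.

The starting point of both proofs is the factorization of Jucys \cite{Ju}, which is
also the source of the monotone factorizations of \cite{MN}. Our maps are modelled on
the blossoming trees with charge conditions of Bousquet-M\'elou and Schaeffer
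\cite{BMS}. Blossoming maps of higher genus appear in \cite{Le}, and a related model
for classical Hurwitz numbers in \cite{DPS}. For one variable and genus $0$, an
algebraic system of a similar tree-like form is obtained in \cite{BCCG} for weighted
Hurwitz numbers, including the monotone ones.

\subsection{Higher order free probability}

Let $A$ be a unital algebra over $\C$. Its {\it moments} are symmetric multilinear
forms $\phi_{g,p}:A^p\to\C$ ($g\ge0$, $p\ge1$), tracial in each argument. We put
$\phi=\phi_{0,1}$ and assume $\phi(1)=1$. For random matrices of size $N$,
$\phi_{g,p}$ is the coefficient of $N^{2-2g-p}$ in the classical cumulant of $p$
traces.

The letter $I$ denotes a finite set of positive integers. Permutations are composed
from right to left, and $|\sigma|$ is the least number of transpositions with product
$\sigma$. If $\gamma\in\SG_I$ has $p$ cycles, we denote by $\phi_g[\gamma]$ the linear
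form on $A^{\otimes I}$ whose value on $\ba=\bigotimes a_i$ is obtained by applying
$\phi_{g,p}$ to the $p$ products $a_ia_{\gamma(i)}\cdots$ along the cycles.

Let $\F(I)$ be the space of families $X=(X[\gamma])_{\gamma\in\SG_I}$ of linear maps
$A^{\otimes I}\to\C[[\hbar]]$. A bijection $v:I\to I'$ induces a relabeling
$v_*:\F(I)\to\F(I')$. For disjoint sets $I,I'$, the product of $X\in\F(I)$ and
$Y\in\F(I')$ is given by $(XY)[\gamma]=X[\gamma|_I]\otimes Y[\gamma|_{I'}]$ if
$\gamma(I)=I$, and $(XY)[\gamma]=0$ otherwise. We collect the moments into
\begin{equation}\label{eq:M}
m_I[\gamma]=\sum_{g\ge0}\hbar^{|I|+p-2+2g}\phi_g[\gamma],
\qquad
M_I=\sum_{\mathcal V}\prod_{V\in\mathcal V}m_V,
\end{equation}
where $\mathcal V$ runs over the set partitions of $I$, and $M_\emptyset=1$. The
elements $C_I$ and $c_I$ of $\F(I)$ are then determined by
\begin{equation}\label{eq:C}
M_I[\gamma]=\sum_{\sigma\in\SG_I}\hbar^{|\sigma|}C_I[\sigma\gamma],
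\qquad
C_I=\sum_{\mathcal V}\prod_{V\in\mathcal V}c_V .
\end{equation}
The {\it free cumulant} $\kappa_g[\gamma]$, of order $p$ and genus $g$, is the
coefficient of $\hbar^{|I|+p-2+2g}$ in $c_I[\gamma]$. Equation \eqref{eq:C} is the
relation $\phi_\hbar=\zeta_\hbar\circledast\kappa_\hbar$ of \cite{BCGLS}, summed over
the set partitions. For $g=0$ it defines the cumulants of \cite{CMSS}.

\section{The operator-valued zeta function}

\subsection{Amalgamation}

Let $B$ be a finite dimensional unital subalgebra of $A$ on which the form $\phi(yz)$
is nondegenerate, and let $(u_\alpha)$, $(u^\alpha)$ be dual bases of $B$. Set
\begin{equation}
\mathbb E(a)=\sum_\alpha\phi(u^\alpha a)\,u_\alpha,\qquad
\Omega=\sum_\alpha u_\alpha\otimes u^\alpha .
\end{equation}
Then $\mathbb E:A\to B$ is the conditional expectation preserving $\phi$. The tensor
$\Omega$ is symmetric, and
\begin{equation}\label{eq:Om}
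\Omega\,(y\otimes z)=(z\otimes y)\,\Omega\qquad(y,z\in B),
\end{equation}
since both sides give $\phi(yy'zz')$ when paired with $y'\otimes z'$. A reader
interested only in the scalar case can take $B=\C$ and $\Omega=1$ throughout.

For a transposition $\tau=(i\,j)$ of $I$, let $\Omega_\tau\in A^{\otimes I}$ be
$\Omega$ placed in the factors $i$ and $j$. Define an operator $T_\tau=T_{ij}$, acting
on the right of $\F(I)$, by $(XT_\tau)[\gamma](\ba)=\hbar\,X[\tau\gamma](\Omega_\tau\ba)$.
Thus
\begin{equation}\label{eq:T}
(XT_{\tau_1}\cdots T_{\tau_r})[\gamma](\ba)
=\hbar^rX[\tau_1\cdots\tau_r\gamma](\Omega_{\tau_1}\cdots\Omega_{\tau_r}\ba).
\end{equation}
These operators are compatible with relabeling. They are also {\it local}: if
$X\in\F(I)$ and $i,j\in I$, then $(XY)T_{ij}=(XT_{ij})Y$. By \eqref{eq:Om},
\begin{equation}\label{eq:Hur}
T_\tau T_{\tau'}=T_{\tau\tau'\tau}T_\tau .
\end{equation}
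Any two shortest factorizations of a permutation into transpositions are related by
moves $(\tau,\tau')\leftrightarrow(\tau\tau'\tau,\tau)$ on adjacent factors (see,
{\it e.g.}, \cite{BDSW}). We can therefore set $T_\sigma=T_{\tau_1}\cdots T_{\tau_r}$
for any shortest factorization $\sigma=\tau_1\cdots\tau_r$.

\begin{definition}\label{def:B}
The free cumulants with amalgamation over $B$ are obtained by replacing the first
equation of \eqref{eq:C} with
\begin{equation}\label{eq:def}
M_I=C_I\,\zeta_I,\qquad\text{where}\quad\zeta_I=\sum_{\sigma\in\SG_I}T_\sigma .
\end{equation}
\end{definition}

This determines $C_I$, as $\zeta_I=1+O(\hbar)$. We keep the notations $c_I$ and
$\kappa_g[\gamma]$. The definition will be compared with Speicher's in Section
\ref{sec:first}, and with block random matrices in Section \ref{sec:misc}.

\subsection{The factorization of Jucys}

\begin{lemma}\label{lem:J}
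For $x\in I$, let $J_{x,I}=\sum_{j\in I\setminus x}T_{xj}$. Then
\begin{equation}
\zeta_I=\zeta_{I\setminus x}\,(1+J_{x,I})=(1+J_{x,I})\,\zeta_{I\setminus x}.
\end{equation}
\end{lemma}

\begin{proof}
A permutation $\sigma$ which moves $x$ can be written uniquely as $\sigma'\,(x\,j)$
with $\sigma'(x)=x$, and then $|\sigma|=|\sigma'|+1$. This gives the first equality.
By \eqref{eq:Hur}, $J_{x,I}$ commutes with $T_\tau$ when $\tau$ fixes $x$, which gives
the second one.
\end{proof}

\section{A deformation of the operadic equation}

\subsection{Trees with levels}

Let $S_n$ ($n\ge1$) be the corolla with $n+1$ leaves, of weight $n$, and let $J$ be a
unary node, of weight $0$. The leaves of a tree of weight $k$ are numbered
$0,1,\ldots,k$ {\it from right to left}, and $\circ_i$ denotes grafting on leaf $i$.
An {\it expression} is a formal word, bracketed from the left,
\begin{equation}\label{eq:expr}
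S_n\circ_{i_1}Z_1\circ_{i_2}Z_2\cdots\circ_{i_r}Z_r,
\qquad Z_l\in\{J,S_1,S_2,\ldots\},
\end{equation}
in which $i_l$ lies between $1$ and the weight of what precedes it. Let $\LL$ be the
space of possibly infinite linear combinations of expressions. We set $x\circ_iZ=0$
when $i$ exceeds the weight of $x$. Graftings on different leaves are not required to
commute, so an expression is a tree whose nodes lie on distinct levels.

As leaf $0$ is never used, the underlying tree is {\it prime}: its root has at least
two children, and the last one is a leaf. Let $\PST^J$ be the set of prime plane trees,
unary nodes being allowed. Each $t\in\PST^J$ has exactly one expression with
$i_1\le\cdots\le i_r$. It lists the nodes in preorder from the right, $i_l$ being the
number of leaves to the right of $Z_l$. We denote this expression by $S^t$.

\subsection{The functional equation}

Let $f=\sum_{n\ge1}S_n$. Define operators $G_i$, acting on the right of $\LL$, by
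\begin{equation}
xG_i=x+x\circ_iJ+\sum_{n\ge1}x\circ_iS_n ,
\end{equation}
and a linear map $x\mapsto x\dashv f$ by
\begin{equation}\label{eq:dash}
x\dashv f=x\,G_kG_{k-1}\cdots G_1\qquad\text{for $x$ of weight $k$.}
\end{equation}
(Shifted products of this kind also replace the powers of a series in Garsia's
$q$-Lagrange inversion \cite{Ga}.)

\begin{theorem}\label{th:eq}
The equation $f=\kappa\dashv f$ has a unique solution in $\LL$, namely
\begin{equation}\label{eq:sol}
\kappa=\sum_{t\in\PST^J}(-1)^{i(t)-1}S^t .
\end{equation}
\end{theorem}

\begin{proof}
Modulo expressions of weight greater than $n$, we have $x\dashv f=xG_n\cdots G_1$ for
all $x$, because $G_i$ fixes the expressions of weight less than $i$. Since $G_i-1$
adds a node, $G_i$ has the inverse $\sum_{r\ge0}(1-G_i)^r$. Hence
$\kappa=fG_1^{-1}\cdots G_n^{-1}$. Expanding this product gives each expression
\eqref{eq:expr} with $i_1\le\cdots\le i_r$ once, with the sign $(-1)^r$.
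\end{proof}

If we set $J=0$ and forget the levels, \eqref{eq:dash} grafts a corolla or nothing on
each leaf but the rightmost one. This is the operation $x\dashv f_c$ of \cite{JMNT},
so that Theorem \ref{th:eq} projects onto \eqref{eq:JMNT}.

\subsection{Evaluation}

Define $\hat m_n\in\F([n])$ as follows. If $\gamma$ has at least two cycles, then
$\hat m_n[\gamma]=m_{[n]}[\gamma]/(n-1)!$. If $\gamma$ is the decreasing cycle
$(n\,\cdots\,2\,1)$, then $\hat m_n[\gamma]=m_{[n]}[\gamma]$. On the other $n$-cycles,
$\hat m_n$ vanishes. For a set $U$ of size $n$, and any $l\in[n]$ and $j\in U$, we have
\begin{equation}\label{eq:hat}
\sum_{v(l)=j}v_*\hat m_n=m_U ,
\end{equation}
the sum being over bijections $v:[n]\to U$.

An expression of weight $k$ is evaluated in $\F([k])$ by sending the initial $S_n$ to
$\hat m_n$ and using the rules
\begin{equation}\label{eq:rules}
X\circ_iJ=X\sum_{j>i}T_{ij},\qquad X\circ_iS_n=(X'\,\hat m_n')\,T_{i,i+n}.
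\end{equation}
In the first rule, $j$ runs over the labels of $X$. In the second one, $X'$ is $X$ with
the labels greater than $i$ shifted by $n$, and $\hat m'_n$ is $\hat m_n$ with all
labels shifted by $i$. Finally, for $x\in\LL$ and $|I|=k$, let $X$ be the evaluation of
the part of weight $k$ of $x$, and put
\begin{equation}
x_I=\sum_{v}v_*X ,
\end{equation}
summed over the bijections $v:[k]\to I$ such that $v(1)=\max I$. Infinite sums
converge, since each $J$ brings a factor $\hbar$.

\begin{theorem}\label{th:ev}
The series \eqref{eq:sol} satisfies $\kappa_I=c_I$ for every nonempty $I$. Its
evaluation therefore gives the free cumulants over $B$ of all orders and genera.
\end{theorem}

\begin{proof}
Fix $I$. For an injection $v:[k]\to I$ and $l\le k$, put
\[
J_l^v=\sum_{j\in I\setminus v([l])}T_{v(l),j}.
\]
This operator depends only on $v(1),\ldots,v(l)$. For $X\in\F([k])$ and $0\le i\le k$,
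let
\begin{equation}
\<X\>_i=\sum_v\big(v_*X\cdot M_{I\setminus v([k])}\big)\,
(1+J_i^v)(1+J_{i-1}^v)\cdots(1+J_1^v),
\end{equation}
where $v$ runs over the injections with $v(1)=\max I$. We extend this notation by
linearity, and to expressions through their evaluations. We claim that
\begin{equation}\label{eq:step}
\<X\>_i=\<XG_i\>_{i-1}\qquad(1\le i\le k).
\end{equation}

Write $W=I\setminus v([k])$ and expand the factor $1+J_i^v$. The term $1$ gives
$\<X\>_{i-1}$. By locality, the terms $T_{v(i),j}$ with $j\notin W$ give
$\<X\circ_iJ\>_{i-1}$. For $j\in W$, we isolate the block of $j$:
\begin{equation}\label{eq:block}
M_W=\sum_{j\in U\subset W}m_U\,M_{W\setminus U}.
\end{equation}
The terms with $|U|=n$ add up to $\<X\circ_iS_n\>_{i-1}$. Indeed, an injection
$v':[k+n]\to I$ consists of an injection $v$ on the labels of $X'$ and of a bijection
from $\{i+1,\ldots,i+n\}$ to some $U\subset W$. For fixed $v$, $U$ and $j=v'(i+n)$,
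the sum over these bijections turns $\hat m'_n$ into $m_U$ by \eqref{eq:hat}, and
$J_l^{v'}=J_l^v$ for $l<i$. This proves \eqref{eq:step}.

Iterating, we get $\<x\dashv f\>_0=\<x\>_k$ for $x$ of weight $k$. Now
$v_*X\cdot M_W=(v_*X\cdot C_W)\,\zeta_W$ by \eqref{eq:def} and locality, and
$\zeta_W(1+J_k^v)\cdots(1+J_1^v)=\zeta_I$ by Lemma \ref{lem:J}. Hence, for all
$x\in\LL$,
\begin{equation}
\<x\dashv f\>_0=\Big(\sum_{\max I\in V\subset I}x_V\,C_{I\setminus V}\Big)\zeta_I .
\end{equation}
For $x=\kappa$, the left-hand side is $\<f\>_0$. By \eqref{eq:hat} and
\eqref{eq:block}, this is $M_I=C_I\zeta_I$. Therefore
$C_I=\sum_{V\ni\max I}\kappa_VC_{I\setminus V}$. The $c_V$ satisfy the same triangular
system, so $\kappa_I=c_I$ by induction on $|I|$.
\end{proof}

Summing over the unary nodes turns the part of weight $n$ of \eqref{eq:sol} into a
finite sum over the original set $\PST_n$, in which every edge but the rightmost one
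carries the operator $(1+J)^{-1}$. For example, the two trees of $\PST_2$ give
\begin{equation}\label{eq:n2}
c_{\{1,2\}}=m_{\{1,2\}}\,(1+T_{12})^{-1}-m_{\{1\}}m_{\{2\}}\,T_{12}\,(1+T_{12})^{-1}.
\end{equation}

\subsection{The first order}\label{sec:first}

The evaluation of a tree of weight $n$ is divisible by $\hbar^{n-1}$. The coefficient
of this power vanishes if the tree has a unary node, and otherwise involves only
$\phi$. On this coefficient, the second rule of \eqref{eq:rules} inserts the labels
$i+n,\ldots,i+1$ before $i$ in the cycle, and replaces $a_i$ by
\[
\sum_\alpha\phi(u^\alpha a_{i+n}\cdots a_{i+1})\,u_\alpha a_i
=\mathbb E(a_{i+n}\cdots a_{i+1})\,a_i .
\]
After reversal of the labels we find, tree by tree, the image under $\phi$ of the
nested expectations of \cite[Section 5]{JMNT}. Thus $\kappa_0[(1\,2\cdots n)]$ is the
composition of $\phi$ with Speicher's $B$-valued cumulant. It determines this
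cumulant, which is right $B$-linear in $a_n$.

\section{Schr\"oder maps}

The evaluation of a tree is in general a sum of many monomials in the moments. We now
give a formula with one term per object, whose index set is described directly.

\subsection{Blossoming maps}

A {\it blossoming map} on $I$ is a bipartite graph, with white and black vertices,
drawn on a closed oriented surface so that its complement is a single disc. It also
has dangling half-edges. Each white vertex carries at least one of them, called a
{\it leaf}, and each black vertex at least one, called a {\it bud}. The leaves are
labeled bijectively by $I$, and so are the buds. Maps are considered up to oriented
homeomorphism, and the set $E$ of edges is not labeled.

We walk around the face, writing $i^\circ$ at leaf $i$ and $i^\bullet$ at bud $i$. We
write $e^\circ$ when we follow the edge $e$ from its white end, and $e^\bullet$ when we
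follow it from its black end. The resulting cyclic word is the {\it contour}. The
successor of each letter is given by
\begin{equation}\label{eq:succ}
i^\circ\to(wi)^\circ,\quad e^\bullet\to(we)^\circ,\qquad
i^\bullet\to(b^{-1}i)^\bullet,\quad e^\circ\to(b^{-1}e)^\bullet,
\end{equation}
where $w$ and $b$ are permutations of $I\sqcup E$. Their cycles are the white and the
black vertices, read in opposite directions. Conversely, a cyclic word containing each
letter once and obeying \eqref{eq:succ} defines a blossoming map, provided that all
cycles of $w$ and $b$ meet $I$.

Erasing the edges from the cycles of $w$ and of $b$ gives two permutations $\gamma_t$
and $\pi_t$ of $I$. If the map $t$ has $p(t)$ white vertices, $i(t)$ black vertices and
genus $g(t)$, Euler's formula reads
\begin{equation}\label{eq:Euler}
r(t):=|E|-1=p(t)+i(t)-2+2g(t).
\end{equation}

\begin{definition}
Let $\rho=\max I$. A blossoming map is a \emph{prime Schr\"oder map} if the following
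conditions hold.
\begin{itemize}
\item[(P)] The contour can be written $e_0^\circ\,\rho^\bullet\cdots\rho^\circ$, and in
this word the buds and leaves form a well-matched system of parentheses, $i^\bullet$
being closed by $i^\circ$.
\item[(S)] For every edge $e$, either $e^\circ$ has a smaller height than $e^\bullet$,
or it has the same height and comes first.
\end{itemize}
The \emph{height} of a letter is the number of buds minus the number of leaves strictly
to its left.
\end{definition}

In genus $0$ the map is a tree, which we root at the vertex carrying the leaf $\rho$.
Call {\it charge} of a subtree its number of buds minus its number of leaves. Then (S)
says that the subtree of each black vertex has a nonnegative charge, and that the
subtree of each non-root white vertex has a negative one.

Suppose moreover that $\gamma_t=(1\,2\cdots n)$. There is only one white vertex, so
each black vertex has a single edge and (S) always holds. In the contour, write $S_0$
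for a leaf and $S_k$ for the tour of a black vertex with $k$ buds, and append a final
$S_0$. Condition (P) says precisely that the result is the Polish code of a prime
Schr\"oder tree. These maps are thus the elements of $\PST_n$. The black vertices are
the internal nodes, and the cycle of $\pi_t$ at a node lists the sectors seen from it,
as in \cite{JMNT}.

Here are the two planar maps with $\gamma_t=(1)(2)$, followed by a map of genus $1$
with $\gamma_t=(1\,2)$:
\begin{align}
&e_0^\circ\,2^\bullet\,1^\bullet e_1^\bullet 1^\circ\,e_1^\circ e_0^\bullet\,2^\circ,
&&\pi_t=(1\,2),\label{ex:1}\\
&e_0^\circ\,2^\bullet e_0^\bullet\,e_1^\circ\,1^\bullet e_2^\bullet 1^\circ\,
e_2^\circ e_1^\bullet\,2^\circ,&&\pi_t=(1)(2),\label{ex:2}\\
&e_0^\circ\,2^\bullet\,1^\bullet e_2^\bullet 1^\circ\,e_1^\circ e_0^\bullet\,
e_2^\circ e_1^\bullet\,2^\circ,&&\pi_t=(1\,2).
\end{align}

\subsection{The cumulant formula}

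Let $t$ be a prime Schr\"oder map. For $y\in I\sqcup E$, let $j(y)$ be the first
element of $I$ among $by,b^2y,\ldots$ For an edge $e\ne e_0$, let $x(e)$ be the label of
the innermost pair of parentheses around $e^\circ$. We shall see that $x(e)\ne j(e)$.
Sort these edges by the height of $e^\circ$, and from left to right at equal heights
(as in the sweep maps of \cite{ALW}). Let $\tau_1,\ldots,\tau_r$ be the transpositions
$(x(e)\ j(e))$ in this order, and put
\begin{equation}
\Omega_t=\Omega_{\tau_1}\cdots\Omega_{\tau_r},\qquad
k_i=\#\{e\ne e_0 : x(e)=i\}.
\end{equation}

A moment of higher order has several arguments, so it must be attached to a group of
black vertices.

\begin{definition}
A \emph{forest} on $\gamma\in\SG_I$ is a set of prime Schr\"oder maps whose label sets
partition $I$, and whose permutations $\gamma_t$ are the restrictions of $\gamma$.
A \emph{prime Schr\"oder diagram} $d$ on $\gamma$ is a forest, together with a
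partition of its black vertices into blocks $V$ and an integer $g_V\ge0$ for each
block, such that the following graph is connected. Its nodes are the maps and the
blocks, and each black vertex joins its map to its block.

If $d$ has $\nu$ maps, $\nu'$ blocks and $i(d)$ black vertices, its \emph{genus} is
\begin{equation}\label{eq:genus}
g(d)=\sum_tg(t)+\sum_Vg_V+\big(i(d)-\nu-\nu'+1\big).
\end{equation}
We denote by $\PSD_g(\gamma)$ the set of diagrams of genus $g$ on $\gamma$.
\end{definition}

The last term of \eqref{eq:genus} is the cycle rank of a connected graph, so it is
nonnegative, and $\PSD_g(\gamma)$ is finite by \eqref{eq:Euler}. Let $\pi_d$ and
$\Omega_d$ be the products of the $\pi_t$ and of the $\Omega_t$ over the maps of $d$.
Identifying a block with the set of labels of its buds, we define
\begin{equation}
\phi_d(\ba)=\Big(\bigotimes_V\phi_{g_V}[\pi_d|_V]\Big)(\Omega_d\,\ba),
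\end{equation}
and $\kappa_d$ in the same way. A diagram is {\it left directed} if $k_i\le1$ for all
$i$.

\begin{theorem}\label{th:maps}
For every $g\ge0$ and every permutation $\gamma$ with $p$ cycles, the free cumulants
over $B$ are given by
\begin{equation}\label{eq:main}
\kappa_g[\gamma]=\sum_{d\in\PSD_g(\gamma)}(-1)^{i(d)-p}\,\phi_d .
\end{equation}
Conversely, $\phi_g[\gamma]$ is the sum of the $\kappa_d$ over the left directed
diagrams of $\PSD_g(\gamma)$.
\end{theorem}

For $B=\C$, each $\phi_d$ is a product of moments, and $i(d)$ is the total number of
their arguments. Equal monomials have therefore equal signs, so that no cancellation
occurs in \eqref{eq:main}. For $(g,p)=(0,1)$, a diagram is a single planar map with
singleton blocks, and \eqref{eq:main} is the evaluation of \eqref{eq:JMNT}. In this
case $k_i$ counts the non-root nodes whose rightmost leaf is the $i$th from the left,
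and the second statement gives the left directed trees of \cite[Theorem 4.4]{JMNT}.

For example, the forest of two one-edge maps and the maps \eqref{ex:1}, \eqref{ex:2}
give
\begin{multline}\label{eq:k11}
\kappa_0[(1)(2)](a_1\otimes a_2)=\phi_{0,2}(a_1,a_2)
-\sum_\alpha\phi(u_\alpha a_1u^\alpha a_2)\\
+\sum_{\alpha,\beta}\phi(u_\alpha u_\beta a_1)\,\phi(u^\alpha u^\beta a_2),
\end{multline}
in agreement with \eqref{eq:n2}. For $\gamma=(1\,2)(3)$, there are respectively $2$, $6$
and $4$ planar maps with one, two and three black vertices. For a single variable and
$B=\C$, they give the terms $-2\phi(a^3)+6\phi(a)\phi(a^2)-4\phi(a)^3$ of
$\kappa_0[\gamma]$.

The rest of this section is the proof of Theorem \ref{th:maps}.

\subsection{Runs}

In Lemma \ref{lem:J}, the element $x$ is arbitrary. When the lemma is iterated, each
choice of $x$ may thus depend on the terms already selected in the previous factors.
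We make these choices with a queue.

Fix $\pi\in\SG_I$. A {\it run} for $\pi$ is a word written by the following process.
Initially all elements of $I$ are {\it open}, and a first-in first-out queue is empty.
\begin{itemize}
\item If the queue is not empty, we perform a {\it round}. The first element $x$ of the
queue, called the {\it pivot}, is removed and closed. We choose any word
$j_1\cdots j_k$ ($k\ge0$) on the elements which are still open, and write
$x\,j_1\cdots j_k$. The transpositions of the round are $(x\,j_1),\ldots,(x\,j_k)$.
\item If the queue is empty and some elements are open, we start a {\it phase} by
writing the single letter $\pi(\rho)$, where $\rho$ is the largest open element.
\item In both cases, whenever a letter $j$ is written for the first time,
$\pi^{-1}(j)$ enters the queue.
\end{itemize}

When the queue is empty between two rounds, the set $P$ of closed elements and the set
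$Q$ of written letters satisfy $P=\pi^{-1}(Q)$ and $P\subset Q$. Hence $P=Q$, and this
set is stable under $\pi$. It follows that the letter $\pi(\rho)$ starting a phase is
new, and that every element is a pivot exactly once. It also follows that a run amounts
to a partition of $I$ into $\pi$-stable subsets, with a one-phase run on each of them.
The subsets are visited by decreasing maxima.

For $s=\pm1$, Lemma \ref{lem:J} gives
$\zeta_I^s=\sum_k\binom sk J_{x,I}^k\,\zeta_{I\setminus x}^s$. As each pivot is
determined by the preceding rounds, we can iterate this identity, and obtain for every
$\pi$
\begin{equation}\label{eq:runs}
\zeta_I^s=\sum_{\text{runs for }\pi}\ \prod_{i\in I}\binom{s}{k_i}\;
T_{\tau_1}\cdots T_{\tau_r}.
\end{equation}
Here $\tau_1,\ldots,\tau_r$ are the transpositions of the run, and $k_i$ is the number
of those in the round with pivot $i$.

\subsection{The breadth-first code of a map}

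\begin{proposition}\label{prop:bij}
The prime Schr\"oder maps $t$ on $I$ with $\pi_t=\pi$ are in bijection with the
one-phase runs for $\pi$. The bijection preserves the sequence $\tau_1,\ldots,\tau_r$
and the numbers $k_i$. Moreover,
\begin{equation}\label{eq:prod}
\pi_t=\tau_1\cdots\tau_r\,\gamma_t .
\end{equation}
\end{proposition}

\begin{proof}
{\it From maps to trees.} For $i\in I$, let $W_i$ be the factor of the contour going
from $i^\bullet$ to $i^\circ$. For $e\in E$, let $W_e=e^\bullet$. By \eqref{eq:succ},
each $W_y$ is followed by $(wy)^\circ$. Together with (P), this shows that the contour
is $e_0^\circ W_\rho$, with $e_0=b\rho=w\rho$, and that
\begin{equation}\label{eq:W}
W_i=i^\bullet\;W_{y_0}\;e_1^\circ W_{y_1}\cdots e_k^\circ W_{y_k}\;i^\circ
\end{equation}
for some $k\ge0$, where
\begin{equation}\label{eq:wb}
by_0=i,\qquad by_l=e_l=wy_{l-1}\quad(1\le l\le k),\qquad wy_k=i .
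\end{equation}
Let $\Theta$ be the plane tree on $I\sqcup E$, rooted at $\rho$, in which $i$ has the
children $y_0,\ldots,y_k$ and the elements of $E$ have no child. The depth of $y$ is the
height of $y^\bullet$. The breadth-first order $<$ of $\Theta$ thus sorts the letters
$y^\bullet$ by height, then by position. We have:
\begin{itemize}
\item[(T1)] for $i\in I$, the first child of $i$ is $b^{-1}i$;
\item[(T2)] for $e\in E$, $b^{-1}e<e$.
\end{itemize}
Indeed, $e^\circ$ is immediately followed by $(b^{-1}e)^\bullet$, at the same height.
So (S) is equivalent to $b^{-1}e\le e$, and equality is excluded since every black
vertex has a bud.

Conversely, let $\Theta$ be a plane tree with root $\rho$, internal vertices $I$ and
terminal vertices $E$, and let $b$ be a permutation satisfying (T1) and (T2). By (T1),
$b$ maps the vertices which are not first children bijectively onto $E$. Setting
$e_0=b\rho$ and $e_l=by_l$ in \eqref{eq:W}, we get a word containing each letter once.
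It obeys \eqref{eq:succ}, with $w$ defined by \eqref{eq:wb} and $w\rho=e_0$, and it
satisfies (P) and (S). By (T2), no cycle of $b$ lies inside $E$. The same holds for $w$,
because $w^{-1}e$ is either $\rho$ or the left sibling of $b^{-1}e$, so that
$w^{-1}e<e$. Prime Schr\"oder maps are therefore the same as such pairs $(\Theta,b)$.

\smallskip
{\it From trees to runs.} Write the letter $j(y)$ on each vertex $y$ of $\Theta$. The
vertices with a given letter $j$ are
\begin{equation}\label{eq:chain}
\pi^{-1}j,\quad b\,\pi^{-1}j,\quad\ldots,\quad b^{-1}j .
\end{equation}
All of them but the first are in $E$, so this sequence is increasing by (T2). Its last
term is the first child of $j$.

Now read the letters in breadth-first order. The root gives $\pi(\rho)$. The children
of an internal vertex $i$ give a word $i\,j_1\cdots j_k$ which begins with the last
occurrence of $i$. Hence $j_l$ is neither $i$ nor an earlier internal vertex, and this
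word is a round with pivot $i$. The internal vertices are the first occurrences of the
letters, that of $j$ being $\pi^{-1}j$, and their children are read in the order in
which they appear themselves. This is the rule of the queue, so we have a one-phase
run. In \eqref{eq:W}, $x(e_l)=i$ and $j(e_l)=j(y_l)=j_l$, and the letters $e_l^\circ$
are sorted like the vertices $y_l$. The run has therefore the same transpositions and
the same numbers $k_i$ as the map.

Conversely, take the positions of a one-phase run as vertices. Call $\pi^{-1}j$ the
first occurrence of $j$, and let $E$ be the set of the other positions. The children of
$i$ are the positions of the round with pivot $i$. They come after the position called
$i$, so we get a tree. By the rule of the queue, its breadth-first order is the order
of the positions. Let $b$ send each occurrence of $j$ to the next one, and the last one
to the vertex called $j$. Then (T1) and (T2) hold, and \eqref{eq:chain} shows that the
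two constructions are mutually inverse.

\smallskip
{\it The product.} Fix $i\in I$, place a token on $\pi(i)=j(i)$, and apply to it the
transpositions $\tau_1,\tau_2,\ldots$ while reading the run. Each of them is applied at
the position of the corresponding letter $j_l$. Say that the token {\it reaches} the
vertex $y$ if it is on $j(y)$ just before $y$ is read. Since the pivot of a round is
written at its beginning, the token does not move before the first occurrence of
$\pi(i)$. So it reaches $i$.

Suppose that it reaches a vertex $y$ with parent $x$. After $y$ is read, the token is
on $x$: either $y$ is a first child and $j(y)=x$, or the transposition $(x\ j(y))$ has
been applied. If $y$ is the last child, then $wy=x$, and the token never moves again
since $x$ is closed. Otherwise, the next sibling $y'$ sends it to $j(y')$. It stays
there until the next occurrence of this letter, which is $by'=wy\in E$. So it reaches
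$wy$. Likewise, from the root $\rho$ it reaches $b\rho=w\rho$.

The token thus ends on the first element of $I$ among $wi,w^2i,\ldots$, which is
$\gamma_t(i)$. Hence $\gamma_t=\tau_r\cdots\tau_1\pi$, which is \eqref{eq:prod}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:maps}]
Split an element $X$ of $\F(I)$ into its components $X[\pi]$, and apply to each of them
the expansion \eqref{eq:runs} associated with the same $\pi$. By \eqref{eq:T}, a run
contributes to the component $\gamma$ when $\pi=\tau_1\cdots\tau_r\gamma$. Applying
Proposition \ref{prop:bij} to each phase, we get
\begin{equation}\label{eq:forest}
(X\zeta_I^s)[\gamma](\ba)=\sum_{F}\ \prod_{i\in I}\binom s{k_i}\;
\hbar^{r(F)}\,X[\pi_F](\Omega_F\ba).
\end{equation}
The sum is over the forests $F$ on $\gamma$, with $r(F)=\sum_{t\in F}r(t)$, and
$\pi_F$, $\Omega_F$ are defined as for diagrams.

Take $X=M_I$ and $s=-1$, so that the left-hand side is $C_I[\gamma](\ba)$. The product
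of binomial coefficients is $(-1)^{r(F)}$. Expanding $M_I[\pi_F]$ by \eqref{eq:M}
amounts to choosing a partition of the black vertices and integers $g_V$. Each term is
a product over the connected components of this structure, and these components are
diagrams on the blocks of a partition of $I$ into $\gamma$-stable subsets. Comparing
with the second equation of \eqref{eq:C}, we see by induction on $|I|$ that
$c_I[\gamma]$ is the sum of the connected terms.

By \eqref{eq:Euler}, the sign of a diagram $d$ is $(-1)^{i(d)-p}$. Its exponent of
$\hbar$ is
\begin{multline*}
\Big(p+i(d)-2\nu+2\sum_tg(t)\Big)+\Big(|I|+i(d)-2\nu'+2\sum_Vg_V\Big)\\
=|I|+p-2+2g(d).
\end{multline*}
This proves \eqref{eq:main}. It also shows that $c_I[\gamma]$ involves no other powers
of $\hbar$, so that $c_I$ has the same form as $m_I$. We can then repeat the argument
with $X=C_I$ and $s=1$. The product of binomial coefficients is now $1$ if all
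$k_i\le1$, and $0$ otherwise, whence the second statement.
\end{proof}

\section{Miscellaneous remarks}\label{sec:misc}

\subsection{Block random matrices}

Definition \ref{def:B} has the expected meaning for random matrices. Let $B$ be spanned
by diagonal projections $P_s$ of ranks $N_s\ge n$, whose sum is the identity of size
$N$, and put $\lambda_s=N_s/N$. Then $\Omega=\sum_s\lambda_s^{-1}P_s\otimes P_s$. Let
$a_1,\ldots,a_n$ be random matrices with finite moments, whose joint law is invariant
under conjugation by $\prod_sU(N_s)$. By multilinearity, assume that $a_i=P_{s_i}a_i$.

Invariance gives, for row indices $y_i$ in the blocks $s_i$,
\begin{equation}
{\bf E}\prod_i(a_i)_{y_iz_i}=\sum_{\pi\in\SG_n}\Gamma_\pi\prod_i\delta(z_i,y_{\pi(i)}),
\end{equation}
where $\Gamma_\pi={\bf E}\prod_i(a_i)_{y_iy_{\pi(i)}}$ for distinct $y_i$. Take
$\hbar=1/N$, so that $M_{[n]}[\gamma](\ba)$ is $N^{-n}$ times the expected product of the
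traces along $\gamma$. In this quantity, the coefficient of $\Gamma_{\sigma\gamma}$
vanishes unless $s_i$ is constant on each cycle of $\sigma$. It is then
$\hbar^{|\sigma|}$ times one factor $\lambda_s$ for each cycle. This is \eqref{eq:def},
with $C_{[n]}[\pi](\ba)=\Gamma_\pi\prod_i\lambda_{s_i}$.

Hence $c_{[n]}[\gamma](\ba)$ is $\prod_i\lambda_{s_i}$ times the classical cumulant of
the $n$ entries $(a_i)_{y_iy_{\gamma(i)}}$, as in the scalar case \cite{CMSS}. In
particular, the mixed cumulants of independent invariant families vanish.

\subsection{Infinite dimensional algebras}

In the first order, the trees can be evaluated with $\mathbb E$ alone, and
\eqref{eq:JMNT} holds over an arbitrary algebra $B$ \cite{JMNT}. Our formulas of higher
order need $B$ to be finite dimensional, and this is already visible in
\eqref{eq:k11}. For $a_1=a_2=1$, its last two terms are $-\dim B$ and $\dim B$, so that
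they have no separate meaning when the dimension is infinite.

\end{document}
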